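# Mixmaster Behaviour of Bianchi IX Cosmological Models in Quadratic Theories of Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The approach to the singularity of the diagonal Bianchi IX model is studied for the general quadratic Lagrangian of four-dimensional gravity. The coefficient of the Weyl-squared term is assumed not to vanish, and the other couplings are arbitrary. The canonical equations reduce to a polynomial extension of the vacuum equations of General Relativity, and we determine their solutions in a full neighbourhood of the Mixmaster attractor. Each solution defines a Ricci-flat metric $\bar g$ and a constant $c$. If $c\geq0$, the metric is asymptotic to $(c_0+c\bar T)^2\bar g$, where $\bar T$ is the harmonic time of $\bar g$, and it oscillates for ever unless $\bar g$ is of Taub type. If $c<0$, the evolution ends at an isotropic singularity. Both alternatives hold on open sets of initial data. The oscillatory singularity, which an $R^2$ term alone suppresses, is thus restored by any Weyl-squared term, contrary to earlier expectations.

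## 1 Introduction

Terms quadratic in the curvature make gravity renormalizable [1] and can drive inflation [2]. They dominate the action when the curvature is large, so they may be expected to change the nature of cosmological singularities. The standard test is the Bianchi IX, or Mixmaster, universe. In General Relativity it approaches its singularity through infinitely many Kasner epochs, as described by Belinskii, Khalatnikov and Lifshitz (BKL) and by Misner [3]. Ringström [4] proved convergence to the Mixmaster attractor in the variables of Wainwright and Hsu [5]. Brehm [6] proved that almost every solution has particle horizons. Béguin and Dutilleul [7] proved that a set of solutions of positive measure follows the chaotic Kasner map.

Demaret and Querella [8] applied Boulware's Hamiltonian formalism [9] to Bianchi models in the theory without Weyl-squared term. For the pure $R^2$ Lagrangian they solved type I and reduced type IX to three coupled equations, which they did not solve. Type I in conformal gravity was treated later in [10]. Without the Weyl-squared term, the theory is conformally equivalent to General Relativity with a scalar field [11], and this field suppresses the oscillations [12].

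Much less is known when the Weyl-squared term is present. Cotsakis, Demaret, De Rop and Querella [13] found a stable isotropic singularity (see also [14]). They also found a logarithm in the perturbations of the Kasner metric, and concluded that the BKL regime is not generic. Barrow and Hervik [15], who studied types I and II, showed that this logarithm corresponds to a centre manifold on which the Kasner solutions attract from one side. They left open whether a stable chaotic regime exists in type IX. From an analysis of type I, Toporensky and Müller [16] judged a BKL attractor highly improbable. Attractor theorems have been obtained for other modified theories [17], but we know of none for the fourth-order equations with a Weyl-squared term.

We prove here that such an attractor exists for every non-zero Weyl-squared coupling, and we describe all solutions near it. An open set of them oscillates for ever. Every vacuum Bianchi IX solution of General Relativity that is not of Taub type serves as the asymptotic model of a family of these solutions. A second open set ends at an isotropic singularity, and a $C^1$ hypersurface separates the two.

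The paper is arranged in the following way. Section 2 derives the canonical equations and brings them to polynomial form. Section 3 constructs the Ricci-flat solution attached to each orbit and integrates the equation for the conformal factor. Section 4 states the main theorem and deduces the nature of the singularity. The last section compares the result with earlier work.

## 2 Hamiltonian formalism

We take the action of [8], with $\gamma=1/(16\pi G)$:

$$
S_{geom}=\int d^4x\,\sqrt{-g}\,\Big\{\Lambda+\gamma R-\frac{\alpha_c}{4}\,C^{\alpha\beta\mu\nu}C_{\alpha\beta\mu\nu}+\frac{\beta_c}{8}\,R^2\Big\}. \tag{1}
$$

Throughout, $\alpha_c\neq0$, and no sign is imposed on any coupling. We assume $(\beta_c,\gamma)\neq(0,0)$ until subsection 4.4. The square of the Weyl tensor is denoted by $\mathcal C^2$.

The diagonal Bianchi IX metric is written as

$$
g=A^2g_0,\qquad g_0=-d\eta^2+\sum_i e^{2e_i\cdot\beta}(\omega^i)^2 . \tag{2}
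$$

Here $d\omega^1=\omega^2\wedge\omega^3$ and cyclically, $\beta=(\beta_+,\beta_-)$, and

$$
e_1=(1,\sqrt3),\qquad e_2=(1,-\sqrt3),\qquad e_3=(-2,0).
$$

Primes denote derivatives with respect to $\eta$, which increases towards the singularity. We put $s=\beta'$ and

$$
W(\beta)=\frac1{12}\Big(\sum_i e^{4e_i\cdot\beta}-2\sum_i e^{-2e_i\cdot\beta}\Big).
$$

This is one third of the usual Mixmaster potential, called $V^*$ in [8]. Its minimum is $W(0)=-1/4$.

The metrics (2), with an arbitrary lapse, are those invariant under a compact group, namely $SU(2)$ extended by the sign changes of pairs of $\omega^i$. The reduced action therefore gives all the field equations [18]. Variation of the lapse requires the Hamiltonian to vanish.

### 2.1 The Weyl-squared term

The Einstein tensor of $e^{2\mu}g_0$ is diagonal in an orthonormal frame, and

$$
G_{00}=3e^{-2\mu}(\mu'^2-|s|^2-W),\qquad G^T_{ii}=e^{-2\mu}\,e_i\cdot\big(s'+2\mu's+\tfrac12\nabla W\big), \tag{3}
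$$

where $G^T$ is the traceless spatial part. We work in the open region $|s|^2+W>0$ and define

$$
h=\sqrt{|s|^2+W},\qquad F=2hs-\tfrac12\nabla W .
$$

Since $\sqrt{-g}\,\mathcal C^2$ is conformally invariant, it may be evaluated on the metric $\hat g=e^{2\mu}g_0$ with $\mu'=-h$. For this metric $G_{00}=0$.

Up to the Gauss–Bonnet term, $\mathcal C^2$ equals $2\big(G_{\mu\nu}G^{\mu\nu}-\frac13(G^\mu_\mu)^2\big)$. When $G_{00}=0$ this is $2\sum_i(G^T_{ii})^2$. The Gauss–Bonnet density is the time derivative of a function of the metric and its first derivative. That function is invariant under constant rescalings, so it depends only on $(\beta,s)$. Using $\sum_i(e_i\cdot v)^2=6|v|^2$, we obtain

$$
\sqrt{-g}\,\mathcal C^2=12\,|s'-F|^2+\text{total derivative}. \tag{4}
$$

The equation $s'=F$ is the equation for the anisotropy in vacuum General Relativity.

### 2.2 Super-Hamiltonian and canonical equations

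The scalar curvature of (2) is $R=6A^{-2}(A''/A+|s|^2-W)$. If $\beta_c\ne0$, we replace $\gamma R+\beta_cR^2/8$ by $\phi R-2(\phi-\gamma)^2/\beta_c$, with an auxiliary field $\phi$. We then set $B=\phi A$, which is essentially the variable of Hawking and Luttrell [19]. Define a vector $\chi\in\mathbb R^m$, a non-degenerate symmetric bilinear form, and a homogeneous quartic $U$ as follows:

$$
\begin{array}{llll}
\beta_c\neq0:& m=2,\ \chi=(A,B),& \langle\chi,\chi\rangle=\dfrac{2AB}{\alpha_c},& U=\dfrac{2A^2(B-\gamma A)^2/\beta_c-\Lambda A^4}{6\alpha_c};\\[3mm]
\beta_c=0:& m=1,\ \chi=A,& \langle\chi,\chi\rangle=\dfrac{2\gamma A^2}{\alpha_c},& U=-\dfrac{\Lambda A^4}{6\alpha_c}.
\end{array}
$$

After an integration by parts and division by $-6\alpha_c$, the Lagrangian is

$$
L=\tfrac12|s'-F|^2+\tfrac12\langle\chi',\chi'\rangle-\tfrac12(|s|^2-W)\langle\chi,\chi\rangle+U(\chi).
$$

Let $\Pi$ and $P$ be the Ostrogradski momenta conjugate to $\beta$ and $s$. The super-Hamiltonian constraint is

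$$
\tfrac12|P|^2+P\cdot F+\Pi\cdot s+\tfrac12\langle\chi',\chi'\rangle+\tfrac12(|s|^2-W)\langle\chi,\chi\rangle-U=0, \tag{5}
$$

and the equations of motion are

$$
\begin{aligned}
\beta'&=s, & \Pi'&=-(\partial_\beta F)^{t}P+\tfrac12\langle\chi,\chi\rangle\nabla W,\\
s'&=F+P, & P'&=-\Pi-(\partial_sF)^{t}P-\langle\chi,\chi\rangle s,\\
\chi''&=-(|s|^2-W)\chi+\nabla U.
\end{aligned} \tag{6}
$$

The gradient $\nabla U$ is taken with respect to $\langle\cdot,\cdot\rangle$. Its first component is $2A^2(B-\gamma A)/(3\beta_c)$ if $m=2$ and $-\Lambda A^3/(3\gamma)$ if $m=1$. In both cases it is divisible by $A$.

Equations (6) are regular at $A=0$. Their solutions define space-times as long as $A>0$.

### 2.3 Normalized variables

We introduce a time $\tau$ by $d\tau=h\,d\eta$, denote $d/d\tau$ by a dot, and put

$$
N_i=\frac{e^{2e_i\cdot\beta}}{h},\quad \Sigma=\frac sh,\quad p=\frac P{h^2},\quad r=\frac{\Pi}{h^3},\quad x=\frac\chi h,\quad y=\frac{\chi'+h\chi}{h^2}.
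$$

No information is lost, because $h=(N_1N_2N_3)^{-1/3}$. With $(i,j,l)$ running over the cyclic permutations of $(1,2,3)$, the quantities

$$
k=\frac W{h^2}=\frac1{12}\sum_iN_i(N_i-N_j-N_l),\qquad S=\frac{\nabla W}{2h^2}=\frac16\sum_iN_i(N_i-N_j-N_l)\,e_i
$$

and $M=\mathrm{Hess}\,W/(2h^2)$ are homogeneous quadratic polynomials in $N$. We have

$$
\partial_sF=2h(I+\Sigma\Sigma^t),\qquad \partial_\beta F=h^2(2\Sigma S^t-M),\qquad q:=\dot h/h=2-2k+\Sigma\cdot p .
$$

Equations (6) become the polynomial system

$$
\begin{aligned}
\dot N_i&=(2e_i\cdot\Sigma-q)N_i,\\
\dot\Sigma&=(2-q)\Sigma-S+p,\\
\dot p&=-(2+2q)p-2(\Sigma\cdot p)\Sigma-r-\langle x,x\rangle\Sigma,\\
\dot r&=-3qr+Mp-2(\Sigma\cdot p)S+\langle x,x\rangle S,\\
\dot x&=-(1+q)x+y,\\
\dot y&=(1-2q)y+(\Sigma\cdot p)x+\nabla U(x).
\end{aligned} \tag{7}
$$

The definition of $h$ and the constraint (5) read

$$
|\Sigma|^2+k=1, \tag{8}
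$$

$$
\mathcal H:=\tfrac12|p|^2+p\cdot(2\Sigma-S)+r\cdot\Sigma+\tfrac12\langle y,y\rangle-\langle x,y\rangle+|\Sigma|^2\langle x,x\rangle-U(x)=0 . \tag{9}
$$

Set $\xi_i=\ln N_i$, $z=(\xi,\Sigma)\in\mathbb R^5$ and $w=(p,r,x,y)\in\mathbb R^{4+2m}$. System (7) has the form

$$
\dot z=X(z)+Y(z,w),\qquad \dot w=\mathcal F(z,w),\qquad Y(z,0)=0,\quad\mathcal F(z,0)=0 .
$$

It preserves the four-dimensional manifold $\mathcal V\subset\mathbb R^5$ defined by (8), and on $\mathcal V\times\mathbb R^{4+2m}$ it preserves (9).

For $w=0$ we are left with

$$
\dot\xi_i=2e_i\cdot\Sigma-2+2k,\qquad \dot\Sigma=2k\Sigma-S. \tag{10}
$$

On $\mathcal V$ these are the vacuum equations of Wainwright and Hsu [5], with time directed towards the singularity. We denote their flow by $\Phi^\tau$.

## 3 Bianchi IX model – motion near the Mixmaster attractor

The Mixmaster attractor $\mathcal A$ is the set of $(N,\Sigma)$ which satisfy (8), with all $N_i\geq0$ and at most one $N_i$ different from zero. Its subset $N=0$ is the Kasner circle. A point of $\mathcal V$ is of *Taub type* if $N_i=N_j$ and $e_i\cdot\Sigma=e_j\cdot\Sigma$ for some $i\neq j$. These points form three closed submanifolds of codimension two.

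We shall use the following result.

**Ringström's theorem** [4]. *If $z\in\mathcal V$ is not of Taub type, then $N_1N_2+N_2N_3+N_3N_1\to0$ along $\Phi^\tau z$ as $\tau\to\infty$. Moreover the orbit has at least three limit points on the Kasner circle which represent non-flat Kasner metrics.*

Let

$$
\mathcal K(\epsilon)=\{z\in\mathcal V:\ N_iN_j<\epsilon\ \text{for all } i\ne j\}.
$$

By (8), $|\Sigma|^2+|N|^2/12\leq1+\epsilon/2$ on this set. Hence $X$, $Y$, $\mathcal F$ and their derivatives of order at most two are bounded on $\mathcal K(1)\times\{|w|\le1\}$. From now on, $C$ denotes constants which depend only on the couplings.

### 3.1 A monotone function for the vacuum equations

Related stability statements appear in [4, section 17] and [6]. The following one is explicit, and it also holds near the solutions of Taub type.

**Lemma 1.** *If $\epsilon\le1/6$ and $z\in\mathcal K(\epsilon)$, then $\Phi^\tau z$ exists and belongs to $\mathcal K(6\epsilon)$ for all $\tau\geq0$.*

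*Proof.* Put

$$
a=2+e_1\cdot\Sigma,\quad b=(e_2-e_3)\cdot\Sigma,\quad n=N_2+N_3,\quad \theta=\frac{N_2-N_3}{n},\quad J=a+\theta b .
$$

Then $12k=N_1^2-2N_1n+\theta^2n^2$, and (8) becomes $a=a^2/4+b^2/12+k$. Since $e_i\cdot S=N_i(N_i-N_j-N_l)-4k$, equations (10) give

$$
\dot a=2ka+N_1(n-N_1),\qquad \dot b=2kb-\theta n(n-N_1),\qquad \dot\theta=(1-\theta^2)b,
$$

and $\frac{d}{d\tau}\ln(N_2N_3)=-2a+4k$. It follows that

$$
\dot J=2kJ-12k-(1-\theta^2)N_1n+(1-\theta^2)b^2 .
$$

The function $Z=6\ln(N_2N_3)+J$ therefore satisfies

$$
\dot Z=2kJ-3a^2-\theta^2b^2-(1-\theta^2)N_1n . \tag{11}
$$

The number $J$ lies between $a+b=2-2e_3\cdot\Sigma$ and $a-b=2-2e_2\cdot\Sigma$. On $\mathcal K(1)$ we have $|\Sigma|<5/4$, so that $-3\le J\le7$.

If $k\ge0$, the constraint gives $k\le a$, and hence

$$
2kJ\le2a(a+|\theta b|)\le3a^2+\theta^2b^2 .
$$

If $k<0$, we use $N_1^2+\theta^2n^2\ge2\theta^2N_1n$ to obtain $-12k\le2(1-\theta^2)N_1n$, and hence

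$$
2kJ\le-6k\le(1-\theta^2)N_1n .
$$

In both cases $\dot Z\le0$. As long as the orbit stays in $\mathcal K(1)$, the product $N_2N_3$ can thus grow at most by the factor $e^{10/6}<6$. By symmetry the same holds for the other two products. The orbit cannot leave $\mathcal K(1)$, where $X$ is bounded, and the lemma follows. ∎

### 3.2 Linear estimates

The next lemma expresses that the curvature $N$ is small during most of the time.

**Lemma 2.** *For every $\ell>0$ there is $\epsilon(\ell)>0$ such that every solution of (7) starting in $\mathcal K(\epsilon(\ell))\times\{|w|<\epsilon(\ell)\}$ satisfies $\int_0^\ell|N|^2d\tau\le7$.*

*Proof.* Consider first an orbit in $\mathcal A\times\{0\}$, say with $N_2=N_3=0$. Then $|N|^2=12k$ and $\dot\Sigma=2k(\Sigma-e_1)$. Since $1\le|\Sigma-e_1|\le3$, the integral of $|N|^2$ along the whole orbit is at most $6\ln3<7$.

In the variables $(N,\Sigma,w)$, the closures of $\mathcal K(\epsilon)\times\{|w|<\epsilon\}$ are compact. They decrease as $\epsilon\to0$, and their intersection is contained in $\mathcal A\times\{0\}$. The claim follows from the continuous dependence of the solutions of (7) on their data. ∎

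Write $\mathcal F(z,w)=\mathcal E(z,w)w$, where $\mathcal E=\int_0^1\partial_w\mathcal F(z,\lambda w)\,d\lambda$.

**Lemma 3.** *There is $\epsilon_1\in(0,1]$ with the following properties, for every solution which stays in $\mathcal K(\epsilon_1)\times\{|w|<\epsilon_1\}$ during $[\sigma,\tau]$.*

*(a) $\int_\sigma^\tau|N|^2\le7+(\tau-\sigma)/10$.*

*(b) The propagators from $\sigma$ to $\tau$ of the linear systems with matrices $\mathcal E$ and $\partial_w\mathcal F$ have norm at most $Ce^{-5(\tau-\sigma)/2}$.*

*(c) If $w=0$, the propagator $\Psi(\tau,\sigma)$ of the system with matrix $DX$, and its inverse, have norm at most $Ce^{(\tau-\sigma)/10}$. If moreover $\sigma=0$, then $|D^2\Phi^\tau|\le Ce^{\tau/5}$ at the initial point.*

*Proof.* Both matrices in (b) differ by $O(|N|^2+|w|)$ from the linear map

$$
(p,r,x,y)\mapsto\big(-6p-2(\Sigma\cdot p)\Sigma-r,\ -6r,\ -3x+y,\ -3y\big).
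$$

For $0<\kappa<1$, use the norm whose square is $\kappa^2(|p|^2+|x|^2)+|r|^2+|y|^2$. In this norm the logarithmic growth rate of a solution is at most $-3+\kappa+C_\kappa(|N|^2+|w|)$.

The variational equations of (10) are

$$
\delta\dot\xi_i=2e_i\cdot\delta\Sigma+O(|N|^2)|\delta z|,\qquad \delta\dot\Sigma=O(|N|^2)|\delta z| .
$$

In the norm whose square is $\kappa^2|\delta\xi|^2+|\delta\Sigma|^2$, the absolute value of the logarithmic growth rate is at most $C\kappa+C_\kappa|N|^2$.

If $\epsilon_1\le\epsilon(\ell)$, Lemma 2 gives $\int_\sigma^\tau|N|^2\le7+7(\tau-\sigma)/\ell$. We choose first $\kappa$ small, then $\ell$ large, and finally $\epsilon_1$ small. This proves (a), (b) and the bounds on $\Psi$. The last bound follows from

$$
D^2\Phi^\tau=\int_0^\tau\Psi(\tau,\sigma)\,D^2X\big(\Psi(\sigma,0)\,\cdot\,,\Psi(\sigma,0)\,\cdot\,\big)\,d\sigma . \qquad ∎
$$

### 3.3 The asymptotic vacuum solution

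The variables $w$ decay at a fixed exponential rate, whereas neighbouring vacuum orbits separate much more slowly. Such a gap is the classical condition for the existence of an asymptotic phase [20]. The manifold $\mathcal V$ is not compact, so we give a direct proof by variation of constants.

**Proposition 4.** *For $\epsilon>0$ small enough, every solution with data $(z_0,w_0)$ in $\mathcal D=\mathcal K(\epsilon)\times\{|w|<\epsilon\}$ exists for all $\tau\ge0$ and stays in $\mathcal K(\epsilon_1)\times\{|w|<\epsilon_1\}$. There is a $C^1$ map $\zeta:\mathcal D\to\mathcal V$, with $\zeta(z_0,0)=z_0$, such that*

$$
|w(\tau)|\le C|w_0|e^{-5\tau/2},\qquad |z(\tau)-\Phi^\tau\zeta|\le C|w_0|e^{-2\tau}. \tag{12}
$$

*For a variation of the data tangent to $\mathcal D$, put $\Delta=|\delta w_0|+|w_0||\delta z_0|$. Then*

$$
|\delta\zeta-\delta z_0|\le C\Delta,\qquad|\delta w(\tau)|\le Ce^{-12\tau/5}\Delta,\qquad|\delta z(\tau)|\le Ce^{\tau/10}(|\delta z_0|+\Delta). \tag{13}
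$$

*Proof.* Take $\epsilon\le\epsilon_1/12$. The set $\mathcal B=\{v\in\mathcal V:|v-z_0|\le1/4\}$ lies in $\mathcal K(2\epsilon)$. By Lemma 1, the vacuum orbits issued from $\mathcal B$ stay in $\mathcal K(\epsilon_1)$, so Lemma 3(c) applies to all of them.

Write $z(\tau)=\Phi^\tau v(\tau)$, with $v(0)=z_0$. Both flows preserve $\mathcal V$, so $v(\tau)\in\mathcal V$, and

$$
\dot v=\mathcal G(\tau,v,w):=[D\Phi^\tau(v)]^{-1}\,Y(\Phi^\tau v,w).
$$

For $v\in\mathcal B$ and $|w|<\epsilon_1$, Lemma 3(c) gives

$$
|\mathcal G|\le Ce^{\tau/10}|w|,\qquad|\partial_w\mathcal G|\le Ce^{\tau/10},\qquad|\partial_v\mathcal G|\le Ce^{2\tau/5}|w| .
$$

As long as $v\in\mathcal B$ and $|w|<\epsilon_1$, we have $z\in\mathcal K(\epsilon_1)$. Lemma 3(b) then gives the first bound in (12), and consequently $|\dot v|\le C|w_0|e^{-12\tau/5}$. For small $\epsilon$ these bounds imply $|v-z_0|\le1/8$ and $|w|\le\epsilon_1/2$. By continuity they hold for all $\tau\ge0$.

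The limit $\zeta=\lim_{\tau\to\infty}v(\tau)$ therefore exists. The second bound in (12) follows from

$$
z(\tau)-\Phi^\tau\zeta=-\int_\tau^\infty D\Phi^\tau(v(\sigma))\,\dot v(\sigma)\,d\sigma .
$$

We now differentiate with respect to the data. Let $\Theta(\tau)=\sup_{[0,\tau]}|\delta v|$. We have $\delta z=D\Phi^\tau(v)\,\delta v$ and $|\partial_z\mathcal F|\le C|w|$. Duhamel's formula and Lemma 3(b) give

$$
|\delta w(\tau)|\le Ce^{-12\tau/5}\big(|\delta w_0|+|w_0|\Theta(\tau)\big).
$$

The bounds on the derivatives of $\mathcal G$ then give

$$
|\delta\dot v(\tau)|\le Ce^{-2\tau}\big(|\delta w_0|+|w_0|\Theta(\tau)\big).
$$

Integration yields $\Theta\le|\delta z_0|+C|\delta w_0|+C|w_0|\Theta$. For small $\epsilon$ the last term can be absorbed, so that $|\delta\dot v|\le Ce^{-2\tau}\Delta$. Thus $v(\tau)$ and its first derivatives converge uniformly on $\mathcal D$. Hence $\zeta$ is $C^1$, and (13) holds. ∎

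### 3.4 The conformal factor

Let $h_0=h(0)$ and

$$
\rho=e^{-2\tau}\,\frac h{h_0},\qquad T=\int_0^\tau\frac{d\sigma}{\rho},\qquad u=e^{\tau}\frac A{h_0}=e^{3\tau}\rho\,x_1 .
$$

Then

$$
g=u^2\hat g,\qquad \hat g=h_0^2e^{-2\tau}\Big(-\frac{d\tau^2}{h^2}+\sum_ihN_i(\omega^i)^2\Big). \tag{14}
$$

The differential $dT$ is proportional to the proper time element of $\hat g$ divided by its volume element. In other words, $T$ is a harmonic time of $\hat g$.

We have $\dot\rho/\rho=-2k+\Sigma\cdot p$ and $|k|\le|N|^2/12$. Lemma 3(a) and (12) give $\rho\ge C^{-1}e^{-\tau/10}$. Since $h_0>1$, it follows that $h\ge C^{-1}e^\tau$. The inequality $k\ge-1/(4h^2)$ now shows that $\rho$ is bounded above. Thus

$$
C^{-1}e^{-\tau/10}\le\rho\le C,\qquad C^{-1}\tau\le T\le Ce^{\tau/10}. \tag{15}
$$

The last two equations of (7) give

$$
\frac{du}{dT}=e^{3\tau}\rho^2y_1,\qquad\frac{d^2u}{dT^2}=\rho^2\nu\,u,\qquad\nu=\Sigma\cdot p+\frac{(\nabla U(x))_1}{x_1}. \tag{16}
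$$

By subsection 2.2, $\nu$ is a polynomial, and $\nu=O(|w|)$. Hence $du/dT$ has a limit,

$$
c=y_1(0)+\int_0^\infty e^{3\tau}\rho^2\,\nu x_1\,d\tau,\qquad\frac{du}{dT}=c+O(e^{-2\tau}). \tag{17}
$$

The function $\ln\rho$ equals $-2\tau-\frac13\sum_i(\xi_i(\tau)-\xi_i(0))$. By (12) and (13), the variation of the integrand in (17) is therefore bounded by $C|w_0|e^{-\tau}(|\delta z_0|+|\delta w_0|)$. So $c$ is a $C^1$ function on $\mathcal D$, and

$$
c=y_1(0)+O(|w_0|^2),\qquad\delta c=\delta y_1(0)+O\big(|w_0|(|\delta z_0|+|\delta w_0|)\big). \tag{18}
$$

The sign of $c$ decides whether $u$ vanishes. By (12) and (15), $\int_0^\infty T\rho^2|\nu|\,dT\le C|w_0|$, which is at most $1/4$ for small $\epsilon$. The equation

$$
f(T)=1+\int_T^\infty(T'-T)\,\rho^2\nu f\,dT'
$$

is then solved by contraction. Its solution satisfies the second equation of (16), together with

$$
\tfrac23\le f\le\tfrac43,\qquad f\to1,\qquad T\,\frac{df}{dT}\to0\quad(T\to\infty).
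$$

Since $u=O(1+T)$, the constant Wronskian $f\,du/dT-u\,df/dT$ equals $c$. We conclude that

$$
u(T)=f(T)\Big(\frac{x_1(0)}{f(0)}+c\int_0^T\frac{dT'}{f^2}\Big). \tag{19}
$$

### 3.5 The super-Hamiltonian constraint

Let $\mathcal O=\mathcal D\cap\{\mathcal H=0\}$.

**Proposition 5.** *For small $\epsilon$, the set $\mathcal O$ is a manifold of dimension $7+2m$, and $(\zeta,c,x_1):\mathcal O\to\mathcal V\times\mathbb R^2$ is a $C^1$ submersion.*

*Proof.* From (9),

$$
\delta\mathcal H=(2\Sigma-S)\cdot\delta p+\Sigma\cdot\delta r+O\big(|w|(|\delta z|+|\delta w|)\big).
$$

The vector $(2\Sigma-S,\Sigma)$ does not vanish on $\mathcal A$, because there $\Sigma=0$ implies $S=2e_i$ for some $i$. By compactness it is bounded away from zero on $\mathcal K(\epsilon)$ for small $\epsilon$.

Let $E$ be the three-dimensional space spanned by this vector in the $(p,r)$-space and by the $x_1$- and $y_1$-axes. Suppose that a variation in $T_z\mathcal V\oplus E$ annihilates $\zeta$, $c$, $x_1$ and $\mathcal H$. The formula for $\delta\mathcal H$ and (18) give $|\delta w|\le C|w|(|\delta z|+|\delta w|)$. By (13), $|\delta z|\le C(|\delta w|+|w||\delta z|)$. For small $\epsilon$ the variation must vanish.

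The map $(\zeta,c,x_1,\mathcal H)$ thus has rank seven everywhere on $\mathcal D$, which proves both statements. ∎

## 4 Bianchi IX model – nature of the singularity

The physical data in $\mathcal O$ form the subset $\mathcal O_+=\mathcal O\cap\{x_1>0\}$. This is an open subset of the constraint surface of the diagonal model.

To each point of $\mathcal O_+$ we attach the metric $\bar g$ obtained from $\hat g$ in (14) by replacing $z(\tau)$ with $\Phi^\tau\zeta$, keeping $h_0$ fixed. This metric is Ricci-flat, since $\Phi^\tau\zeta$ solves (10). We define $\bar\rho$ and the harmonic time $\bar T$ by the same replacement.

**Theorem.** *Let $\alpha_c\neq0$ and $(\beta_c,\gamma)\ne(0,0)$, and let $\Lambda$ be arbitrary. Consider a solution with data in $\mathcal O_+$.*

*(i) If $c\ge0$, then $A>0$ for all $\tau\ge0$, and $\tau=\infty$ is reached in finite proper time. There is a constant $c_0$, positive if $c=0$, such that each of the four diagonal coefficients of $g$ satisfies*

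$$
g_{\mu\mu}=(c_0+c\,\bar T)^2\,\bar g_{\mu\mu}\,\big(1+O(e^{-\tau})\big)\qquad(\tau\to\infty). \tag{20}
$$

*(ii) If $c\ge0$ and $\zeta$ is not of Taub type, the difference between the Wainwright–Hsu variables of $g$ and those of $\bar g$ tends to zero. In particular, $g$ approaches the Mixmaster attractor and returns infinitely often arbitrarily close to each of at least three non-flat Kasner states. The invariant $\mathcal C^2$ is unbounded.*

*(iii) If $c<0$, the solution ends at a finite value of $\tau$ in an isotropic singularity. The metric $g_0$ is regular there, and the three scale factors behave as $(t_*-t)^{1/2}$ in proper time $t$.*

*(iv) The data with $c>0$ and $\zeta$ not of Taub type form a non-empty open set, which is dense and of full measure in $\mathcal O_+\cap\{c\ge0\}$. The data with $c<0$ also form a non-empty open set, and $\{c=0\}$ is a $C^1$ hypersurface.*

*(v) Let a vacuum Bianchi IX solution of General Relativity not be of Taub type. Up to a constant scale and a shift of $\tau$, it is the metric $\bar g$ for a $(3+2m)$-dimensional family of data with $c>0$.*

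For $\beta_c\neq0$, the oscillatory solutions thus depend on ten parameters. This is the number required of a general solution of the diagonal model. We prove the theorem case by case.

### 4.1 Case $c\geq0$

Formula (19) shows that $u>0$ for all $T\ge0$. The proper time element is $A\,d\eta=x_1\,d\tau$, which is integrable by (12).

By (12), corresponding coefficients of $\hat g$ and $\bar g$ have ratio $1+O(e^{-2\tau})$, and the same holds for $\rho/\bar\rho$. With (15) and (17) this gives

$$
\frac{d}{d\tau}(u-c\bar T)=O(e^{-19\tau/10}).
$$

Hence $u=c_0+c\bar T+O(e^{-\tau})$ for some constant $c_0$. If $c=0$, then (19) gives $c_0=x_1(0)/f(0)>0$. If $c>0$, then $c_0+c\bar T\to\infty$. In both cases (20) follows, and (i) is proved.

Suppose now that $\zeta$ is not of Taub type. By Ringström's theorem and (12), the orbit converges to $\mathcal A\times\{0\}$. The rate of contraction of $g$ is

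$$
-\frac{A'}{A^2}=\frac hA\Big(1-\frac{\dot u}u\Big).
$$

The Wainwright–Hsu variables of $g$ are therefore $(N,\Sigma)/(1-\dot u/u)$, and we must show that $\dot u/u\to0$.

If $c=0$, this follows from (15), (17) and $c_0>0$. If $c>0$, then $\dot u/u=(1+o(1))/(\rho T)$. Fix $\ell>0$. For large $\tau$, Lemma 2 gives $\int_{\tau-\ell}^\tau|N|^2\le7$, while $\int_{\tau-\ell}^\tau|\Sigma\cdot p|$ tends to zero. Hence $\rho(\tau)/\rho(\sigma)\ge e^{-2}$ for $\tau-\ell\le\sigma\le\tau$, and so

$$
\rho(\tau)T(\tau)\ge e^{-2}\ell .
$$

Since $\ell$ is arbitrary, $\rho T\to\infty$, as required. The statement on Kasner states now follows from Ringström's theorem.

Finally, the curvature of $g_0$ in an orthonormal frame is $h^2$ times a polynomial in $(N,\Sigma,p)$. By conformal covariance, $\mathcal C^2(g)=x_1^{-4}\,\mathcal P(N,\Sigma,p)$, where $\mathcal P$ is a polynomial. At a Kasner point with $p=0$, it is a non-zero constant times the product of the three Kasner exponents. It therefore does not vanish at a non-flat Kasner point. As $x_1\to0$, the invariant $\mathcal C^2(g)$ diverges along any sequence of times at which the orbit tends to such a point. This proves (ii).

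### 4.2 Case $c<0$

By (15), $T$ takes all positive values. Formula (19) then shows that $u$ has exactly one zero $T_*$, and that this zero is simple. The bounds on $f$ give

$$
C^{-1}\,\frac{x_1(0)}{|c|}\le T_*\le C\,\frac{x_1(0)}{|c|}.
$$

The solution of (7) is analytic at the corresponding time $\eta_*$. So $g_0$ is regular there, and $A\sim\mathrm{const}\,(\eta_*-\eta)$. It follows that $t_*-t\sim\mathrm{const}\,(\eta_*-\eta)^2$, and each scale factor is asymptotic to a positive multiple of $(t_*-t)^{1/2}$. This proves (iii).

### 4.3 Genericity and chaos

Let $z\in\mathcal K(\epsilon)$. The point $(z,0)$ belongs to $\mathcal O$, and $(\zeta,c,x_1)$ takes the value $(z,0,0)$ there. By Proposition 5, the image of this map contains a neighbourhood of $(z,0,0)$. Hence there are data with $\zeta=z$, $x_1>0$ and either sign of $c$. Those with $c>0$ form a manifold of dimension $3+2m$.

By Ringström's theorem, every vacuum orbit which is not of Taub type enters $\mathcal K(\epsilon)$. This proves (v).

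The preimage of a null set under a $C^1$ submersion is null. The points of Taub type form a closed null set, and $dc\neq0$ on $\mathcal O$. This gives (iv) and completes the proof of the theorem. ∎

The same argument carries the measure-theoretic results of General Relativity over to the theory (1).

**Corollary.** *Almost every solution with data in $\mathcal O_+\cap\{c>0\}$ has particle horizons. A subset of positive measure shadows infinite heteroclinic chains of the Kasner map.*

*Proof.* Brehm [6] proved that $\int_0^\infty\sqrt{N_iN_j}\,d\tau<\infty$ for all $i\ne j$, along almost every vacuum orbit. By (12) this property passes from $\Phi^\tau\zeta$ to $z(\tau)$. These integrals equal $\int e^{-e_l\cdot\beta}d\eta$, and so bound the coordinate distance travelled by light in $g$. The exceptional data are the preimage of a null set under $\zeta$.

Béguin and Dutilleul [7] proved that the vacuum orbits which shadow an infinite chain of type II transitions, with an error tending to zero, fill a set of positive measure. These orbits converge to $\mathcal A$, so a part of positive measure lies in $\mathcal K(\epsilon)$. We have just seen that $\zeta$ is a submersion on $\mathcal O_+\cap\{c>0\}$ whose image contains $\mathcal K(\epsilon)$. The preimage of that part therefore has positive measure, and (ii) applies to it. ∎

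### 4.4 Einstein solutions and the conformal theory

If $\Lambda=0$, every Ricci-flat metric solves the theory (1). For a Ricci-flat Bianchi IX metric contracting at the Hubble rate $H$, we have $p=0$, $y=0$, $x=O(1/|H|)$ and $r=-\langle x,x\rangle\Sigma$. If the metric is not of Taub type, its data therefore enter $\mathcal O_+$ near the singularity. Since $u$ is constant, $c=0$.

The Mixmaster solutions of General Relativity thus lie on the hypersurface which separates the two regimes. Arbitrarily small perturbations lead to either of them.

If $\beta_c=\gamma=\Lambda=0$, the theory is conformal gravity. The factor $A$ drops out, and (7) holds with $m=0$. Subsections 3.1–3.3 are unchanged, and so is Proposition 5 once $c$ and $x_1$ are omitted. Every Bach-flat metric with data in $\mathcal O$ is then conformal to a metric $\hat g$ whose coefficients agree with those of a Ricci-flat metric up to factors $1+O(e^{-2\tau})$. For an open dense set of these data, $\hat g$ oscillates for ever.

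## 5 Conclusions

The Hamiltonian analysis of the Bianchi IX model, begun in [8] for $\alpha_c=0$, has been extended to all quadratic Lagrangians with $\alpha_c\neq0$. The asymptotic form of the general solution has been determined in a neighbourhood of the Mixmaster attractor.

The mechanism rests on the identity (4), by which the Weyl-squared Lagrangian is the square of the vacuum equation for the anisotropy. At high curvature this term governs the conformal geometry and drives it towards that of a Ricci-flat metric. The scalar mode of the $R^2$ term then acts only as a test field and cannot stop the oscillations. The constant $\epsilon$ depends on $\alpha_c$, so there is no conflict with their absence for $\alpha_c=0$.

The theorem also accounts for the earlier findings. In a Kasner epoch, harmonic time is a multiple of the logarithm of proper time. The logarithm found in [13] thus corresponds to the term $c\bar T$ in (20), and the sign of $c$ corresponds to the two sides of the centre manifold of [15]. When $c<0$, this term leads to the isotropic singularity of [13–16]. When $c>0$, it is a growing conformal factor which leaves the whole sequence of oscillations intact. The instability of the Kasner metric therefore does not imply that the BKL regime is non-generic.

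Our results concern diagonal metrics and data near the attractor. They do not classify the solutions far from it, and the decay rates in (12) have not been optimized. Non-diagonal and inhomogeneous perturbations remain to be studied.
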